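\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cm}{\mathfrak{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tate}{\langle t\rangle}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Twists of uniformizable Anderson motives]
{The twists of every uniformizable Anderson motive\\ have unbounded analytic rank}
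\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grishkov and Logachev asked whether the twists of a fixed tensor power $\Cm^{\otimes e}$ of
the Carlitz module have bounded analytic rank. Niedbala Giraudin recently showed that they do
not when $e=cq^{j}$ with $1\le c\le q-2$. We prove unboundedness for every $q\ge3$ and every
nonzero uniformizable effective Anderson motive over a global function field. This includes
all $\Cm^{\otimes e}$, all Drinfeld modules of generic characteristic, and their tensor
products. The twisting character may have any prescribed order $\ell\ge2$ dividing $q-1$, so
for odd $q$ quadratic twists suffice. Twists of large rank are moreover abundant. They fill
whole short intervals, and at least $q^{(1-1/\ell-\varepsilon)m}$ characters with conductor of
degree $m$ give rank $\gg_\varepsilon\log m$. The intervals are almost independent of the
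motive. As a consequence, a single Goss $L$-series can vanish to order $\gg\log m$ at each of
the first $m^{\delta}$ negative integers. For the tensor powers of the Carlitz module we give
explicit twisting polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\ge3$ be a power of a prime $p$, and let $\Cm^{\otimes e}$ be the $e$-th tensor power of
the Carlitz module over $\FF_q(\theta)$. A nonzero $P\in\FF_q[\theta]$ defines a twist
$\Cm^{\otimes e}_P$, whose $L$-function lies in $\FF_q[t][T]$. Its order of vanishing at $T=1$
is the \emph{analytic rank} $r(\Cm^{\otimes e}_P)$. Guided by the corresponding question for
quadratic twists of an elliptic curve, Grishkov and Logachev posed the following problem.

\begin{quote}
\textbf{Problem 0.2} (\cite{GL16}). \emph{For fixed $q$ and $e$, is $r(\Cm^{\otimes e}_P)$
bounded as $P$ varies?}
\end{quote}

They note that counting equations points to boundedness, especially for $e>1$, and they propose
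the same study over other curves and for Drinfeld modules of higher rank. Their survey also
asks how many twists have rank at least $i$ \cite[Problem 3.4]{GL25}.

Niedbala Giraudin \cite{N} proved unboundedness for $e=cq^{j}$ with $1\le c\le q-2$, and in
particular for $e=1$. He computes the entire $L$-function of certain sparse polynomials, of which
there are boundedly many in each degree, and obtains ranks growing like a power of the degree. The
other exponents, beginning with $q=3$, $e=2$, are left open as Question (2) of \cite{N}.

We settle Problem 0.2 for all exponents, and for all uniformizable motives. Let $K\supset\FF_q$ be
a global function field, $\infty$ a place of $K$, of degree $d$ over $\FF_q$, and $\OO$ the ring of
functions regular away from $\infty$. Let $\CC_\infty$ be a completed algebraic closure of the
completion $K_\infty$. On $\CC_\infty$ put $\deg=-d\,v_\infty$, so that
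$\deg a=\dim_{\FF_q}\OO/a\OO$ for nonzero $a\in\OO$. For a complete subfield
$F\subseteq\CC_\infty$, let $F\tate$ be the ring of power series over $F$ whose coefficients tend
to $0$. For a matrix $x$ over $F\tate$, we write $\deg x$ for the largest degree of a coefficient,
and $x^{(n)}$ for the result of raising every coefficient to the power $q^n$.

By a \emph{$\tau$-module} of rank $\rho\ge1$ we mean the module $M=\OO[t]^{\rho}$ with an operator
\[
   \tau x=\Phi\,x^{(1)},\qquad \Phi\in\mathrm{Mat}_\rho(\OO[t]).
\]
Every effective Anderson $t$-motive over $K$ has such a model, obtained by multiplying a basis by a
suitable element of $\OO$. Its $L$-function, which is a polynomial, and its analytic rank are
\[
   L(M,T)=\prod_{\pp}\det\nolimits_{\FF_q[t]}
      \bigl(1-T\tau\mid(\OO/\pp)[t]^{\rho}\bigr)^{-1},
   \qquad r(M)=\ord_{T=1}L(M,T),
\]
where $\pp$ runs over the maximal ideals of $\OO$. For nonzero $P\in\OO$ the twist $M_P$ has matrix
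$P\Phi$. Given $\ell\mid q-1$ and nonzero $D\in\OO$, let $\chi_D$ be the $\ell$-th power residue
character of $D$, and put $M\otimes\chi_D=M_P$ with $P=D^{(q-1)/\ell}$. This twist replaces
$T^{\deg\pp}$ by $\chi_D(\pp)T^{\deg\pp}$ in each Euler factor.

We call $M$ \emph{uniformizable over $F$} if
\begin{equation}\label{eq:unif}
   \Phi\,\Psi^{(1)}=\Psi\qquad\text{for some }\Psi\in GL_\rho(F\tate),
\end{equation}
and we then put $H(M)=\max(\deg\Psi,\deg\Psi^{-1})\ge0$. For $F=\CC_\infty$ this is Anderson's rigid
analytic triviality \cite{A86}, and we simply call $M$ \emph{uniformizable}. In that case one can
take for $F$ a finite Galois extension of $K_\infty$ (Lemma \ref{lem:periods}). The motive of a
Drinfeld module of generic characteristic is uniformizable when $\infty$ is a pole of the image of $t$
\cite{A86}, and the property is stable under tensor products. The motive $\Cm^{\otimes e}$ is the case
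$\OO=\FF_q[\theta]$, $\Phi=(t-\theta)^e$.

\begin{theorem}\label{thm:main}
Let $F/K_\infty$ be a finite Galois extension and let $\ell\ge2$ divide $q-1$. There exist $c>0$ and,
for every large $m$ divisible by $\ell d$, an element $D_m\in\OO$ of degree $m$ with the following
property. Let $0<\varepsilon<1-1/\ell$ and $m\ge m_0(\varepsilon)$. Then for every $D$ in the interval
\[
   I_m(\varepsilon)=\bigl\{\,D\in\OO\ :\ \deg(D-D_m)\le(1-1/\ell-\varepsilon)\,m\,\bigr\}
\]
and every $\tau$-module $M$ of rank $\rho$ which is uniformizable over $F$,
\[
   r(M\otimes\chi_D)\ \ge\ \rho\,\bigl(c\,\varepsilon\log m-H(M)\bigr).
\]
None of $c$, $D_m$, $m_0(\varepsilon)$ depends on $M$.
\end{theorem}

\begin{corollary}\label{cor:unbounded}
Let $M$ be uniformizable, let $\ell\ge2$ divide $q-1$, and let $0<\varepsilon<1-1/\ell$. There is $c'>0$
such that, for every large $m$ divisible by $\ell d$, at least
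\[
   q^{(1-1/\ell-\varepsilon)m}
\]
distinct characters $\chi_D$ of order $\ell$, with $D$ squarefree of degree $m$, satisfy
$r(M\otimes\chi_D)\ge c'\log m$. In particular the twists of order $\ell$ of $M$ have unbounded
analytic rank, and the answer to Problem 0.2 is negative for all $q\ge3$ and all $e$.
\end{corollary}

For $\OO=\FF_q[\theta]$ and $e\ge0$, the order of vanishing of the Goss $L$-series of $\chi$ at the
integer $-e$ is the order at $T=1$ of the special polynomial
\[
   Z(\chi,-e;T)=\sum_{a\ \mathrm{monic}}\chi(a)\,a(t)^{e}\,T^{\deg a}.
\]
Write $s_q(e)$ for the sum of the base-$q$ digits of $e$.

\begin{corollary}\label{cor:goss}
Let $\OO=\FF_q[\theta]$, and let $\ell$ and $\varepsilon$ be as above. There are $c',\delta>0$ such that,
for every large $m$ divisible by $\ell$, at least $q^{(1-1/\ell-\varepsilon)m}$ characters $\chi$ of order
$\ell$, with conductor of degree $m$, satisfy
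\[
   \ord_{T=1}Z(\chi,-e;T)\ \ge\ c'\log m
\]
simultaneously for all $e$ with $s_q(e)\le c'\log m$. These include all $0\le e\le m^{\delta}$.
\end{corollary}

For the tensor powers of $\Cm$ the construction can be written down. Put $\wp(z)=z^q-z$, let
$\lfloor\cdot\rfloor$ denote the polynomial part, and define
\begin{equation}\label{eq:family}
   h_1=\theta^{-1},\qquad h_{n+1}=\wp\bigl(\theta^{q^n}h_n\bigr),\qquad
   P_n=(-1)^n\bigl\lfloor h_n^{\,q-1}\,\theta^{-E_nq^n}\bigr\rfloor ,
\end{equation}
where $E_n=(q-1)(n-1)-n$.

\begin{theorem}\label{thm:tensor}
Let $n\ge2$. Then $\deg P_n=(n-1)q^n+q^{n-1}$, and for every $e$ with $0\le e\le E_n$ and
$q-1\mid n+e$,
\[
   r\bigl(\Cm^{\otimes e}_{P_n}\bigr)\ \ge\ n+1-\frac{n+e}{q-1}.
\]
\end{theorem}

For example, if $q=3$ and $n\ge4$ is even, then $r(\Cm^{\otimes2}_{P_n})\ge n/2$. For any odd $q$, any
Drinfeld module of generic characteristic and any fixed $i$, Corollary \ref{cor:unbounded} gives
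$X^{1/2-o(1)}$ quadratic twists of rank at least $i$ with conductor of norm at most $X$. Our ranks grow
only logarithmically with the degree, so for the exponents treated in \cite{N} the examples given there
have much larger rank than our bound.

The proof does not compute the $L$-function. If $P=y^{q-1}$ with $y\in K_\infty$, we obtain zeros of
$L(M_P,T)$ at $T=1$ by solving Artin--Schreier equations $z^q-z=yg\,a^{N}$ in $F$. Here $g\in\OO$ is fixed,
$N$ is a large power of $q$, and the elements $a$ come from the coefficients of $\Psi^{-1}$. We know
nothing about these coefficients except their size. The recursion \eqref{eq:family} makes this irrelevant:
it produces a $y$ for which the equation is solvable for \emph{every} $a$ in a large ball. That property
survives small perturbations of $y$, so it can be imposed on an $\ell$-th root of an element of $\OO$.

Describing zeros at $T=1$ by classes in the cokernel of $\tau-1$ is an idea found in the work of
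V.~Lafforgue \cite{L}, and the local condition at $\infty$ that we use is of the kind studied by Gazda
\cite{Ga}. The recursion was suggested by Ore's common multiples and adjoints of additive polynomials
\cite{O,P96}. Zeros of Goss zeta functions of higher order than expected were discovered by Thakur \cite{T}.

Section \ref{sec:trace} derives a criterion for large rank from the trace formula. Section \ref{sec:AS}
constructs $y$, and Section \ref{sec:fixed} constructs the zeros. Sections \ref{sec:proof}--\ref{sec:tensor}
prove the statements above. The remaining sections contain examples, the application to the counting
problem of \cite{GL25}, and open questions.

\section{The trace formula of Anderson}\label{sec:trace}

Let $\Omega=\Omega^1_{\OO/\FF_q}$, and let $\mathcal C$ be the $q$-Cartier operator on $\Omega$ and on
$\Omega\otimes_\OO K_\infty$. Let $\Res$ be the residue at $\infty$, followed by the trace to $\FF_q$. Then
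\begin{equation}\label{eq:cartier}
   \mathcal C(f^q\eta)=f\,\mathcal C(\eta),\qquad \Res\mathcal C(\eta)=\Res\eta .
\end{equation}
We apply both operators to series in $t$ coefficient by coefficient. To a $\tau$-module we attach the
$\FF_q[t]$-linear endomorphism $\kappa(\eta)=\mathcal C(\Phi^{\mathsf T}\eta)$ of $\Omega[t]^\rho$.

\begin{theorem}[{\cite{A00}; see also \cite[\S8.3]{BP} and \cite[\S1.3]{CG}}]\label{thm:trace}
There are finite-dimensional $\FF_q$-subspaces $W_0\subseteq W_1\subseteq\cdots$ with union $\Omega^\rho$
such that $\kappa(W_{i+1}[t])\subseteq W_i[t]$ for all $i\ge0$, and
\[
   L(M,T)=\det\nolimits_{\FF_q[t]}\bigl(1-T\kappa\mid W_0[t]\bigr).
\]
\end{theorem}

\begin{proposition}\label{prop:criterion}
Let $U\subseteq K_\infty\tate^\rho$ be an $\FF_q[t]$-submodule such that every $x\in U$ satisfies
\[
   \tau x-x\in\OO[t]^\rho\qquad\text{and}\qquad\deg x<0 .
\]
Then $r(M)\ge\rk U$.
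\end{proposition}

\begin{proof}
For $x\in K_\infty\tate^\rho$ and $\eta\in\Omega[t]^\rho$ put $(x,\eta)=\Res(x^{\mathsf T}\eta)$. This lies
in $\FF_q[t]$, because the coefficients of $x$ tend to $0$. By \eqref{eq:cartier},
\[
   (x,\kappa\eta)=\Res\mathcal C\bigl((x^{(1)})^{\mathsf T}\Phi^{\mathsf T}\eta\bigr)=(\tau x,\eta).
\]
By Serre duality, an element $f\in K_\infty$ satisfies $\Res(f\Omega)=0$ if and only if $f\in\OO$. Hence for
$x\in U$ the linear form $(x,\cdot)$ is $\kappa$-invariant. It is nonzero if $x\ne0$, since $\OO$ has no
nonzero element of negative degree.

Every $\eta$ is carried into $W_0[t]$ by some power of $\kappa$, so a nonzero invariant form remains nonzero
on $W_0[t]$. Thus $U$ embeds in the eigenspace, for the eigenvalue $1$, of the transpose of $\kappa|W_0[t]$.
Now apply Theorem \ref{thm:trace}.
\end{proof}

\begin{remark}\label{rem:euler}
Corollary \ref{cor:unbounded} is insensitive to the conventions for Euler factors. For squarefree $D$,
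changing the model of $M$ or adding a factor at $\infty$ affects only a finite set of places independent of
$D$. The factor at $\pp$ has degree at most $\rho\deg\pp$, so $r(M\otimes\chi_D)$ changes by $O(1)$.

The corollary also holds for uniformizable effective $A$-motives with a general coefficient ring $A$. Choose
$\FF_q[t]\subseteq A$. At the good places, the Euler factors over $\FF_q[t]$ are the norms of those over $A$.
Hence the rank over $A$ is $r/[A:\FF_q[t]]+O(1)$.
\end{remark}

\section{The recursion and its Artin--Schreier property}\label{sec:AS}

For real $s\ge0$ let $\OO_s=\{a\in\OO:\deg a\le s\}$. By the Riemann--Roch theorem we can fix $b\ge0$ such that:
\begin{enumerate}
\item[(R1)] every multiple of $d$ which is at least $b$ is the degree of an element of $\OO$;
\item[(R2)] for every $f\in K_\infty$ there is $a\in\OO$ with $\deg(f-a)\le b$;
\item[(R3)] $s-b\le\dim_{\FF_q}\OO_s\le s+b$; for every nonzero ideal $\fa$ one has
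$\dim_{\FF_q}(\OO_s\cap\fa)\le\max(0,s-\deg\fa+b)$; and $\OO_s\to\OO/\fa$ is onto if $\deg\fa\le s-b$.
\end{enumerate}

Fix a finite Galois extension $F/K_\infty$ with group $\Gamma$. Write $F=\FF_Q((\pi))$, where $Q$ is a power of
$q$, and put $\wp_Q(z)=z^Q-z$. The set $\wp_Q(F)$ is an $\FF_Q$-vector space stable under $Q$-th powers. It is
contained in $\wp(F)$, because $\wp_Q(z)=\wp(z+z^q+\dots+z^{Q/q})$. It contains every $f$ of negative degree,
because then $f=\wp_Q(-\sum_{i\ge0}f^{Q^i})$.

\begin{lemma}\label{lem:solve}
If all coefficients of $f\in F\tate$ lie in $\wp(F)$, then $z^{(1)}-z=f$ has a solution $z\in F\tate$. Every
solution satisfies $\deg z\le\max(0,\deg f/q)$.
\end{lemma}

\begin{proof}
Solve $\wp(z_j)=f_j$ for each coefficient. When $\deg f_j<0$, which holds for almost all $j$, take
$z_j=-\sum_i f_j^{q^i}$. Then $z_j\to0$. For the bound, note that $\deg z_j>0$ implies $\deg f_j=q\deg z_j$.
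\end{proof}

\begin{lemma}\label{lem:recursion}
Define $h_1=\pi$ and $h_{j+1}=\wp_Q(\pi^{-Q^j}h_j)$. Then $-v_\pi(h_j)=(j-1)Q^j-Q^{j-1}$, and
\[
   h_j\,a^{Q^j}\in\wp_Q(F)\qquad\text{for all }a\in F\text{ with }\deg a\le0 .
\]
\end{lemma}

\begin{proof}
Both statements are clear for $j=1$. Assume them for $j$, and put $N=Q^j$. The element $\pi^{-N}h_j$ has a pole of
order $jQ^j-Q^{j-1}>0$, and $\wp_Q$ multiplies this order by $Q$. This proves the first statement for $j+1$.

If $\deg a\le0$ then $a^{QN}\in\FF_Q[[\pi^{QN}]]$. Since $\wp_Q(F)$ is an $\FF_Q$-space containing all elements of
negative degree, it suffices to show that $h_{j+1}\pi^{iQN}\in\wp_Q(F)$ for every $i\ge0$. For $i=0$ this holds by
definition. For $i\ge1$,
\[
   h_{j+1}\,\pi^{iQN}=\bigl(h_j\,\pi^{(i-1)N}\bigr)^{Q}-h_j\,\pi^{(iQ-1)N},
\]
and both terms lie in $\wp_Q(F)$ by the induction hypothesis.
\end{proof}

We next descend these elements to $K_\infty$. Put $\gamma=-\deg\pi>0$.

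\begin{lemma}\label{lem:descent}
There are a constant $C$ and elements $f_j\in K_\infty$, $j\ge1$, such that
\[
   (\gamma j-C)\,Q^j\le\deg f_j\le\gamma j\,Q^j
\]
and $f_j\,a^{Q^j}\in\wp(F)$ for all $a\in F$ with $\deg a\le0$.
\end{lemma}

\begin{proof}
Let $(\alpha_i)$ be a basis of $F/K_\infty$ with $\deg\alpha_i\le0$, and let $(\alpha_i^*)$ be its dual basis for
the trace form. Put $N=Q^j$. The trace commutes with $N$-th powers, so $(\alpha_i^N)$ and $((\alpha_i^*)^N)$ are
also dual bases. Therefore
\[
   h_j=\sum_i\Tr_{F/K_\infty}(\alpha_i^Nh_j)\,(\alpha_i^*)^N .
\]
Let $f_j$ be one of these traces of largest degree. Then
$\deg h_j-N\max_i\deg\alpha_i^*\le\deg f_j\le\deg h_j$, and $\deg h_j=\gamma(j-1-1/Q)N$. This gives the bounds.
Finally, if $\deg a\le0$, then
\[
   f_j\,a^N=\sum_{\sigma\in\Gamma}\sigma\bigl(h_j\,(\alpha_i\,\sigma^{-1}a)^N\bigr)
\]
for the chosen index $i$, and every term lies in $\wp(F)$ by Lemma \ref{lem:recursion}.
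\end{proof}

The essential point is that $\deg f_j/Q^j$ tends to infinity. We use this to enlarge the ball in which $a$ may
vary, and at the same time we adjust the degree.

\begin{proposition}\label{prop:y}
There is $c_0>0$ such that for every large $k\in d\ZZ$ one can find a power $N$ of $q$, an element
$y_0\in K_\infty$ and a nonzero $g\in\OO$ satisfying
\[
   k/N\ge c_0\log k,\qquad \deg y_0=k,\qquad \deg g<b+dN,
\]
and
\[
   y_0\,g\,a^N\in\wp(F)\qquad\text{for all }a\in F\text{ with }\deg a\le k/N .
\]
\end{proposition}

\begin{proof}
Let $j$ be least with $\deg f_j\ge3k$, and put $N=Q^j$. From $3k\le\gamma jQ^j$ we get $j\ge\frac12\log_Qk$ for
large $k$. By minimality, $(\gamma(j-1)-C)\,N/Q<3k$. Together these give $k/N\ge c_0\log k$ for a suitable $c_0>0$.

Choose $u\in\ZZ$ with
\[
   k+b\ \le\ \deg f_j-udN\ <\ k+b+dN .
\]
Then $udN>2k-b-dN\ge k$ for large $k$. By (R1) there is $g\in\OO$ of degree $\deg f_j-udN-k$. Let $\varpi$ be a
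uniformizer of $K_\infty$, so that $\deg\varpi=-d$, and put $y_0=f_j\varpi^{uN}/g$. Then $\deg y_0=k$. If
$\deg a\le k/N$, then $\deg(\varpi^ua)\le0$, so $y_0\,g\,a^N=f_j\,(\varpi^ua)^N$ lies in $\wp(F)$.
\end{proof}

\section{The fixed vectors of $\tau$}\label{sec:fixed}

If $\Psi$ satisfies \eqref{eq:unif}, then
\begin{equation}\label{eq:gauge}
   \tau(\Psi z)=\Psi z^{(1)}\qquad\text{for all }z\in\CC_\infty\tate^\rho .
\end{equation}
Hence $\tau$ is injective, and its fixed vectors form the module $\Psi\,\FF_q[t]^\rho$. In particular $\Psi$ is
unique up to $GL_\rho(\FF_q[t])$, and $H(M)$ is well defined. The next lemma is standard; we include a proof.

\begin{lemma}\label{lem:periods}
A uniformizable $\tau$-module is uniformizable over a finite Galois extension of $K_\infty$.
\end{lemma}

\begin{proof}
Write $\Phi=\sum\Phi_jt^j$ and $\Psi=\sum\Psi_jt^j$. By \eqref{eq:unif},
\[
   \Psi_j-\Phi_0\Psi_j^{(1)}=\sum_{i=1}^{j}\Phi_i\Psi_{j-i}^{(1)} .
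\]
As a polynomial system in the entries of $\Psi_j$, this has the identity as Jacobian matrix. By induction, all
coefficients of $\Psi$ are separable algebraic over $K_\infty$.

Let $F/K_\infty$ be a finite Galois extension containing the finitely many coefficients of degree at least
$-\deg\Psi^{-1}$. For $\sigma\in\Gal(K_\infty^{\mathrm{sep}}/F)$, the columns of $\sigma\Psi$ are fixed by $\tau$.
So the matrix $\Psi^{-1}(\sigma\Psi-\Psi)$ has entries in $\FF_q[t]$. It has negative degree, hence it is zero. Thus
$\Psi$, and with it $\Psi^{-1}$, has coefficients in $F$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $M$ be uniformizable over a finite Galois extension $F/K_\infty$ with group $\Gamma$, and put $H=H(M)$. Let
$P,g\in\OO$ be nonzero, with $P=y^{q-1}$ for some $y\in K_\infty$. Let $N=q^n$ and $s\ge0$. Assume that:
\begin{enumerate}
\item[(a)] $y\,g\,a^N\in\wp(F)$ for all $a\in F$ with $\deg a\le s$;
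\item[(b)] $\deg y>H+(\deg y+\deg g+Ns)/q$.
\end{enumerate}
Then $r(M_P)\ge\rho\,(s-H-b-|\Gamma|)$.
\end{proposition}

\begin{proof}
We may assume $s\ge H$. Write $\tau$ for the operator of $M$ and $\tau_P=P\tau$ for that of $M_P$. The matrix
$y^{-1}\Psi$ satisfies \eqref{eq:unif} for $M_P$. Let $V=\OO_{s-H}[t]^\rho$. By (R3) this is a free
$\FF_q[t]$-module of rank at least $\rho(s-H-b)$.

\emph{Solutions over $F$.} For $\mu\in V$, all coefficients of $\Psi^{-1}\mu$ have degree at most $s$. By (a) and
Lemma \ref{lem:solve} there is $z(\mu)\in F\tate^\rho$ with
\begin{equation}\label{eq:z}
   z(\mu)^{(1)}-z(\mu)=y\,g\,(\Psi^{-1}\mu)^{(n)} .
\end{equation}
By choosing solutions on a basis of $V$, we make $z(\mu)$ depend $\FF_q[t]$-linearly on $\mu$. Put
$x(\mu)=y^{-1}\Psi z(\mu)$. Applying \eqref{eq:gauge} first to $M_P$ and then to $M$, we find
\begin{equation}\label{eq:x}
   \tau_Px(\mu)-x(\mu)=g\,\Psi\,(\Psi^{-1}\mu)^{(n)}=g\,\tau^n\mu\ \in\ \OO[t]^\rho .
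\end{equation}
As $\tau$ is injective, so is $\mu\mapsto x(\mu)$. By \eqref{eq:z}, Lemma \ref{lem:solve} and (b),
\begin{equation}\label{eq:small}
   \deg x(\mu)\le-\deg y+H+(\deg y+\deg g+Ns)/q<0 .
\end{equation}

\emph{Descent to $K_\infty$.} Let $\sigma\in\Gamma$. It commutes with $\tau_P$ and fixes the right side of
\eqref{eq:x}. Hence $\sigma x(\mu)-x(\mu)$ is fixed by $\tau_P$, and so lies in $y^{-1}\Psi\,\FF_q[t]^\rho$, a module
of rank $\rho$. Consequently
\[
   V_0=\{\,\mu\in V:\ \sigma x(\mu)=x(\mu)\ \text{for all }\sigma\in\Gamma\,\}
\]
has rank at least $\rk V-\rho|\Gamma|$. The module $U=x(V_0)$ has the same rank and lies in $K_\infty\tate^\rho$. By
\eqref{eq:x} and \eqref{eq:small}, Proposition \ref{prop:criterion} applies to $U$ and $M_P$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $m=\ell k$, so that $k\in d\ZZ$, and take $N$, $y_0$, $g$ from Proposition \ref{prop:y}. Note that
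$\deg g=O(k/\log k)$. By (R2), choose $D_m\in\OO$ with $\deg(D_m-y_0^\ell)\le b$. For large $m$ it has degree $m$.
Put $c=c_0/2$. In what follows, $m$ is large in terms of $\OO$, $F$, $\ell$ and $\varepsilon$ only.

Let $D\in I_m(\varepsilon)$. Then $D=y_0^\ell(1+w)$ with $\deg w\le-k-\varepsilon m$. Since $p\nmid\ell$, we can write
$1+w=(1+w')^\ell$ with $w'\in K_\infty$ and $\deg w'=\deg w$. The element $y=y_0(1+w')$ satisfies
\[
   y^\ell=D,\qquad \deg y=k,\qquad \deg(y-y_0)\le-\varepsilon m\le-2\varepsilon k .
\]
Thus $M\otimes\chi_D=M_P$ with $P=y^{q-1}$. We apply Proposition \ref{prop:fixed} with $s=\varepsilon k/N$.

To check (a), let $a\in F$ with $\deg a\le s$. Then $y_0\,g\,a^N\in\wp(F)$ by Proposition \ref{prop:y}, and
\[
   \deg\bigl((y-y_0)\,g\,a^N\bigr)\le-2\varepsilon k+\deg g+\varepsilon k<0 .
\]
Hence $y\,g\,a^N\in\wp(F)$.

To check (b), we may assume $H(M)\le c\,\varepsilon\log m$, since otherwise there is nothing to prove. As $q\ge3$ and
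$\varepsilon<1$,
\[
   H(M)+\frac{k+\deg g+\varepsilon k}{q}\ \le\ c\log m+\frac{2k+\deg g}{3}\ <\ k .
\]

Since $s\ge c_0\varepsilon\log k$, we conclude that
\[
   r(M\otimes\chi_D)\ \ge\ \rho\,\bigl(c_0\varepsilon\log k-b-|\Gamma|-H(M)\bigr)
   \ \ge\ \rho\,\bigl(c\,\varepsilon\log m-H(M)\bigr). \qed
\]

\begin{remark}
The exponent $1-1/\ell$ in the length of the interval cannot be increased. By (R2) there is $f\in\OO$ with
$\deg(f-y_0)\le b$, and then $\deg(f^\ell-D_m)\le(1-1/\ell)m+b$. So a slightly longer interval contains an $\ell$-th
power, which defines the trivial twist.
\end{remark}

\section{Proof of the corollaries}

We call $D$ squarefree if the ideal $D\OO$ is. The following lemma uses Poonen's device of adding a $p$-th power
\cite{P03}. For $\OO=\FF_q[\theta]$ stronger results are known \cite{CE}.

\begin{lemma}\label{lem:squarefree}
For fixed $\varepsilon$ and large $m$, the proportion of squarefree elements in $I_m(\varepsilon)$ is bounded below by a
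positive constant. These elements define pairwise distinct characters $\chi_D$ of order $\ell$ and conductor $D\OO$.
\end{lemma}

\begin{proof}
Put $s=(1-1/\ell-\varepsilon)m$, and choose $D$ uniformly in $I_m(\varepsilon)=D_m+\OO_s$. By (R3), a residue class
modulo $\fa$ meets $\OO_s$ in a proportion $O(q^{-\min(s,\deg\fa)})$ of its elements. Fix $B>0$, and divide the primes
into three ranges.

For large $m$, the probability that $\pp^2\nmid D$ for all $\pp$ of degree at most $B$ equals
$\prod_{\deg\pp\le B}(1-q^{-2\deg\pp})$. This is at least the product over all $\pp$, which is positive.

The probability that $\pp^2\mid D$ for some $\pp$ with $B<\deg\pp\le s/2$ is
$O(\sum_{\deg\pp>B}q^{-2\deg\pp})=O(q^{-B})$.

For the remaining primes write $D=D'+f^p$, with $D'\in I_m(\varepsilon)$ and $f\in\OO_{s/p}$ uniform and independent. If
the differential $\mathrm dD'$ vanishes, then $D'$ is a $p$-th power, which has probability $O(q^{s/p-s})$. Otherwise the
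zeros of $\mathrm dD'=\mathrm dD$ on $\operatorname{Spec}\OO$ have total degree at most $m+O(1)$, so only
$O_\varepsilon(1)$ of them have degree greater than $s/2$. If $\pp^2\mid D$ and $\deg\pp>s/2$, then $\pp$ is one of these
zeros and $f$ lies in a prescribed class modulo $\pp$. This has probability $O_\varepsilon(q^{-s/p})$. Taking first $B$ and
then $m$ large proves the first assertion.

A squarefree $D\in I_m(\varepsilon)$ has only simple zeros and is an $\ell$-th power in $K_\infty$. So $\chi_D$ has order
$\ell$ and conductor $D\OO$. If two such elements have the same conductor, their quotient is a constant. That constant is
congruent to $1$ at $\infty$, so it equals $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unbounded}]
Choose $F$ by Lemma \ref{lem:periods}, and apply Theorem \ref{thm:main} and Lemma \ref{lem:squarefree} with
$\varepsilon/2$ in place of $\varepsilon$. By (R3) the interval has at least $q^{(1-1/\ell-\varepsilon/2)m-b}$ elements. For
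large $m$ we obtain the assertion with $c'=c\varepsilon/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:goss}]
Write $e=\sum e_iq^i$ in base $q$, and let $M_e$ be the $\tau$-module of rank one with
$\Phi=\prod_i(t^{q^i}-\theta)^{e_i}$. For a monic irreducible $\pp$, the norm of $\Phi$ from $(\OO/\pp)[t]$ to $\FF_q[t]$ is
$\prod_i\pp(t^{q^i})^{e_i}=\pp(t)^e$. Hence $L(M_e\otimes\chi,T)=Z(\chi,-e;T)$.

Let $\lambda^{q-1}=-\theta$ and $F=K_\infty(\lambda)$. The series
\[
   \psi(t)=\lambda^{-1}\prod_{j\ge0}\bigl(1-t/\theta^{q^j}\bigr),
\]
which is the inverse of the Anderson--Thakur function \cite{AT}, is a unit of $F\tate$ and satisfies
$(t-\theta)\psi^{(1)}=\psi$. Thus $\Psi=\prod_i\psi(t^{q^i})^{e_i}$ uniformizes $M_e$ over $F$, and
$H(M_e)=s_q(e)/(q-1)$.

The field $F$ does not depend on $e$, so Theorem \ref{thm:main} applies to all $M_e$ with the same interval
$I_m(\varepsilon/2)$. Together with Lemma \ref{lem:squarefree}, this gives the assertion with $c'=c\varepsilon/4$. The last
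sentence of the corollary follows from $s_q(e)\le(q-1)(1+\log_qe)$ for $e\ge1$.
\end{proof}

\begin{remark}
Our characters are trivial at $\infty$, so there is no trivial zero at $-e$ when $q-1\nmid e$. In this situation Goss
expected the special polynomial to have no zero of absolute value $1$ \cite[\S3.3]{Go}. By Corollary \ref{cor:goss}, for
every such $e$ it can have a zero of arbitrarily large order at $T=1$.
\end{remark}

\section{Tensor powers}\label{sec:tensor}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Put $N=q^n$, $h=h_n$, $E=E_n$ and $P^+=(-1)^nP_n$. The sequence in \eqref{eq:family} is that of Lemma
\ref{lem:recursion} for $F=K_\infty$ and $\pi=1/\theta$. Therefore $\deg h=(n-1)N-N/q$, and
\[
   \deg P_n=(q-1)\deg h-EN=(n-1)N+N/q>\deg h .
\]
Since $\deg(P^+\theta^{EN}-h^{q-1})<EN$, there is $y\in K_\infty$ with
\[
   y^{q-1}=P^+\theta^{EN},\qquad \deg(y-h)<EN-(q-2)\deg h=-2N/q<0 .
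\]
By Lemma \ref{lem:recursion}, $ya^N\in\wp(K_\infty)$ for all $a\in K_\infty$ with $\deg a\le0$.

The hypotheses on $e$ say that
\[
   s=\frac{E-e}{q-1}=n-1-\frac{n+e}{q-1}
\]
is a nonnegative integer. They also give $(-1)^{n+e}=1$ in $\FF_q$, so the twist has matrix $\Phi=P^+(\theta-t)^e$. Define
\[
   u=\prod_{i\ge0}\bigl(1-t/\theta^{q^i}\bigr)^{-e},\qquad
   \omega=y\,\theta^{(e-EN)/(q-1)}\,u,\qquad
   \beta=\prod_{i=0}^{n-1}\bigl(\theta^{q^i}-t\bigr)^e .
\]
The exponent of $\theta$ in $\omega$ is an integer, and $u$ is a unit of $K_\infty\tate$ with $\deg u=\deg u^{-1}=0$. From
$u^{(1)}=(1-t/\theta)^eu$ and $\beta=\theta^{e(N-1)/(q-1)}u^{(n)}/u$ we obtain
\[
   \omega^{(1)}=\Phi\,\omega,\qquad \omega\,\beta\,\theta^{jN}=y\,(\theta^{j-s}u)^{(n)} .
\]
For $0\le j\le s$, all coefficients of the last series lie in $\wp(K_\infty)$. Lemma \ref{lem:solve} gives
$z_j\in K_\infty\tate$ with $z_j^{(1)}-z_j=\omega\beta\theta^{jN}$ and $\deg z_j\le\deg h/q$.

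Put $z_{-1}=1$ and $x_j=z_j/\omega$ for $-1\le j\le s$. Then
\[
   \tau x_{-1}=x_{-1},\qquad \tau x_j-x_j=\beta\,\theta^{jN}\quad(0\le j\le s).
\]
It follows that these $s+2$ series are linearly independent over $\FF_q[t]$. They have negative degree, because
$\deg\omega=(\deg P_n+e)/(q-1)>\deg h/q$. Proposition \ref{prop:criterion} gives $r\ge s+2$, as claimed.
\end{proof}

The vector $x_{-1}$ accounts for the trivial zero of \cite[Proposition 4.4]{GL16}. The polynomials $P_n$ may be divisible by
$(q-1)$-st powers. For $e\ge1$, removing these does not change the rank, since the Euler factors concerned are finite and
nonzero at $T=1$.

\section{Values and verification}

For $q=3$ and $e=2$, Theorem \ref{thm:tensor} gives ranks at least $2$, $3$, $4$ in degrees $270$, $3888$, $48114$. These
degrees lie far beyond the exhaustive search in \cite{N}, which reached degree $14$ and found no rank above $2$.

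For $q=4$ the first two polynomials can be checked by hand, without our proofs. By \cite[Theorem 3.3]{GL16},
$L(\Cm^{\otimes e}_P,T)=\det(1-T\tau)$, where $\tau$ acts on the span of $\theta^{-1},\dots,\theta^{-k}$, modulo polynomials
and lower powers of $\theta$. In the examples we may take $k=(\deg P+e)/3$.

\emph{The case $n=2$, $e=1$.} Here $P_2=\theta^{20}+\theta^{11}+\theta^2$ and $k=7$. The directed graph of the matrix has four
circuits. Three are loops of weight $1$, at the vertices $1$, $4$, $7$. The fourth is $1\to2\to6\to3\to1$, of weight $t^3$.
Hence $L=(1-T)^2(1-T-t^3T^4)$, and the bound $r\ge2$ is an equality.

\emph{The case $n=3$, $e=3$.} This exponent is not covered by \cite{N}. Here $k=49$ and
\[
   P_3=\theta^{144}+\theta^{108}+\theta^{72}+\theta^{60}+\theta^{51}+\theta^{36}.
\]
Put $v=\prod_{i\ge0}(1+t/\theta^{4^i})^3=\sum_{j\ge0}t^{s_4(j)}\theta^{-j}$, $z=\theta^{28}+\theta^{19}+t\theta^{12}$ and
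$x=\theta^{-49}zv$. Then
\[
   \tau x-x=\bigl(P_3z^{(1)}+\theta^{144}z\bigr)\theta^{-193}v
   =\bigl(\theta^{63}+t\theta^{-1}\bigr)v+(\text{terms of degree}\le-57).
\]
Since $s_4(64+j)=1+s_4(j)$ for $0\le j<64$, the coefficients of $\theta^{-1},\dots,\theta^{-49}$ vanish. So $x$ and
$\theta^{-49}$ give independent fixed vectors, and $r\ge2$.

\emph{The case $n=3$, $e=0$.} Here $k=48$. The bound $r\ge3$ is confirmed by the fixed vectors $\theta^{-48}$, $\theta^{-36}$
and $\theta^{-20}+\theta^{-29}$.

\section{Problem 3.4 of the survey}

Let $\nu_e(m,i)$ be the number of $P\in\FF_q[\theta]$ of degree at most $m$ with $r(\Cm^{\otimes e}_P)\ge i$. Problem 3.4 of
\cite{GL25} asks, among other things, for the growth of $\nu_1(m,i)$. Corollary \ref{cor:unbounded} with $\ell=q-1$ shows that,
for all fixed $e$ and $i$,
\begin{equation}\label{eq:count}
   \nu_e(m,i)\ \ge\ q^{\,m-k-o(m)},\qquad k=\frac{m}{q-1},
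\end{equation}
even if only squarefree $P$ are counted.

The condition $r\ge i$ amounts to about $iek$ equations in the coefficients of $P$. Were these independent, they would have
essentially no solutions once $ie>q-1$. By \eqref{eq:count} they have at least as many solutions as $k+o(m)$ independent equations
would have, whatever $e$ and $i$ may be.

\section{Questions}

\begin{enumerate}
\item[(1)] Is the exponent in \eqref{eq:count} exact for $e\ge1$ and $i\ge2$? We have proved only the lower bound.
\item[(2)] Does every uniformizable motive have twists whose rank grows like a power of the degree, as happens for the exponents
treated in \cite{N}?
\item[(3)] Do the twists of a non-uniformizable $t$-motive have unbounded analytic rank? Our construction uses \eqref{eq:unif} in
an essential way.
\end{enumerate}

\end{document}
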